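\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\I{\mathcal I}
\def\cT{\mathcal T}

\begin{document}

\title[Rigid and balanced curves from chains of lines]{Rigid and balanced curves on some Calabi-Yau complete intersections, from chains of lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J32, 14J70, 14C05}
\keywords{Calabi-Yau complete intersection, rigid curve, normal bundle, nodal curve}

\begin{abstract}
We give an elementary proof of Ran's existence theorem for balanced rational curves and rigid curves on general Calabi-Yau varieties of type $(n+1)$ in $\P^n$ or $(2,n)$ in $\P^{n+1}$. In dimension three the curves come from one explicit nodal curve, whose rigidity is a count of degrees on $\P^1$. Higher dimensions follow by induction. The proof applies in every degree $e\geq 4g+6$.
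\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Setup}
A curve $C$ on a variety $X$ is called \emph{rigid} when its normal bundle $N=N_{C/X}$ has no nonzero sections. If $C$ has genus $g$ and $X$ is Calabi-Yau of dimension $n-1$, Riemann-Roch gives
\[\chi(N)=(n-4)(1-g).\]
So rigid curves are to be looked for when $n=4$ or $g=1$. When $g=0$, the best possible normal bundle is the balanced one, $(n-4)\O\oplus2\O(-1)$.

\subsection*{Known results}
Rigid rational curves on the general quintic threefold were found by Clemens \cite{clemens} and, in all degrees, by Katz \cite{katz}. For the other complete intersection threefolds see \cite{oguiso}, \cite{ejs}. Knutsen \cite{knutsen}, building on \cite{ck} and correcting \cite{kley}, reached $g\leq22$ on the quintic and $g\leq15$ on the $(2,4)$ threefold; see also Yu \cite{yu}. Zahariuc \cite{zahariuc} obtained isolated stable maps of every genus to the quintic.

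The closest work is Ran's \cite[Theorem 1]{ran}. It is Theorem \ref{main} below, under the hypotheses $e\geq2n-1$ in (i) and $e\geq2n(n-1)(g+1)+1$ in (ii). We know of no other proof of it. Ran degenerates $X$ to a union of two varieties and attaches about $e/2$ rational tails, in general position, to a curve on a Fano hypersurface. That curve is supplied by his interpolation theory \cite{ran-bal}, \cite{ran-int}, through two further degenerations and an induction on the genus.

\subsection*{New results}
We give a direct and self-contained proof of Ran's theorem, which also lowers the bounds on the degree.

\begin{thm}\label{main}
Fix $n\geq4$, $g\geq0$ and $e\geq4g+6$. Let $X$ be a general complete intersection of type $(n+1)$ in $\P^n$ or of type $(2,n)$ in $\P^{n+1}$.

(i) If $g=0$, then $X$ contains a smooth rational curve of degree $e$ whose normal bundle is $(n-4)\O\oplus2\O(-1)$.

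(ii) If $g=1$ or $n=4$, then $X$ contains a smooth connected rigid curve of genus $g$ and degree $e$.
\end{thm}

Since $2n-1\geq6$ and $2n(n-1)(g+1)+1\geq4g+6$, this contains Ran's statement.

\subsection*{Methods}
We use no interpolation theorem, and every curve lies in the smooth locus of a complete intersection. For $n=4$ we write down a chain of lines on a quadric threefold. Its length adjusts the degree. One rational curve meeting the chain repeatedly supplies the genus, and one or two tails hold the whole curve in place. Each remaining component then has exactly as many moduli as it has points of attachment to its predecessors. This gives rigidity, and a partial fraction argument smooths the nodes. To pass from $n$ to $n+1$ we replace an equation $F$ by $\ell F+zG$.

Several ingredients have earlier sources. Special equations of the shape $\ell F+zG$ go back to Clemens and Katz. Our two partial fraction arguments are elementary versions of the principle of Clemens and Kley \cite{ck} that the obstruction has a pole when the curve meets a singular point of $X$. Chains of lines on unions of scrolls are used for K3 surfaces in \cite{chen} and \cite{cilk}. Lines and conics serve as tails in \cite{ran}, and the first-order treatment of nodes follows \cite{hh}.

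\subsection*{Notation and conventions}
The ground field is $\C$, and local coordinates are analytic. We write $\O_C(j)$ for the restriction of $\O_{\P^r}(j)$ to $C$, and $\O(j)$ for the line bundle of degree $j$ on $\P^1$. In local computations forms are dehomogenized without comment.

\section{Deformations of nodal curves}

Let $C$ be a nodal curve in the smooth locus of a projective variety $A$. We regard $\nu\in H^0(N_{C/A})$ as a homomorphism $\I_C\to\O_C$. The corresponding first-order deformation has equations $h=t\nu(h)$, $h\in\I_C$. If $X=\{F=0\}\subset A$ contains $C$ and is smooth along it, there is an exact sequence
\begin{equation}\label{normal}
0\to N_{C/X}\to N_{C/A}\xrightarrow{\ \nu\mapsto\nu(F)\ }\O_C(\deg F)\to0.
\end{equation}
At a node $p$ we have $\I_C=(u_1u_2,u_3,u_4,\dots)$ in suitable coordinates. We say that $\nu$ \emph{smooths} $p$ if $\nu(u_1u_2)$ is nonzero at $p$. In a family $C_t$ with velocity $\nu$, the curve $C_t$ is then smooth near $p$ for small $t\neq0$.

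The only deformation theorem we need is the standard one \cite[\S I.2]{kollar}.

\begin{lem}\label{deform}
Let $X$ be a fibre of a flat projective family, and let $C$ be a nodal curve in the smooth locus of $X$ with $H^1(N_{C/X})=0$. Then the relative Hilbert scheme is smooth over the base at $[C]$.
\end{lem}

The conditions on $N$ in Theorem \ref{main} are open and imply $H^1(N)=0$. By Lemma \ref{deform}, it therefore suffices to find the required curve in the smooth locus of \emph{one} complete intersection of the given type.

We will also use the following remark twice.

\begin{lem}\label{poles}
Let $a_1,\dots,a_r$ be nonconstant affine-linear functions on an affine space, with distinct zero sets. Then $1/a_1,\dots,1/a_r$ are linearly independent.
\end{lem}

\begin{proof}
Only $1/a_i$ has a pole along $\{a_i=0\}$.
\end{proof}

\section{Chains of lines on a quadric threefold}

In $\P^4$ with coordinates $x_1,x_2,x_3,y_1,y_2$, let $V$ be the quadric defined by
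\[q=y_1y_2-2(x_1^2+x_2^2+x_3^2)-5(x_1x_2+x_2x_3+x_3x_1).\]
It is smooth, and so are the surfaces $S_i=V\cap\{x_i=0\}$, $i=1,2,3$.

\begin{prop}\label{chain}
Let $d\in\{4,5\}$, $k\geq0$ and $m\geq\max(1,6k-2)$. There are further smooth hyperplane sections $S_i=V\cap\{x_i=0\}$, $4\leq i\leq d$, and a nodal curve
\[B=L_1\cup\dots\cup L_m\cup R\subset V\]
with the following properties.

(i) The $L_j$ form a chain of lines. The curve $R$ is smooth and rational of degree $k+1$. It meets the chain in $2k$ points, at most one on each line.

(ii) Each component of $B$ lies on one $S_i$ and is transverse to the others. Components on the same $S_i$ are disjoint, and no point of $B$ lies on three of the $S_i$.
\end{prop}

\begin{proof}
In this paragraph read the subscripts of $x$ modulo 3. Define the line $L_j\subset V$ by
\[x_j=0,\qquad y_1=2^j(x_{j+1}+2x_{j+2}),\qquad y_2=2^{-j}(2x_{j+1}+x_{j+2}).\]
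It lies on one of $S_1,S_2,S_3$ and crosses the other two at different points. If $i\equiv j$ and $i\neq j$, the equations of $L_i$ and $L_j$ force all coordinates to vanish, so these lines are disjoint. If $i\equiv j+1$, a common point must have $x_j=x_{j+1}=0$, and we may take $x_{j+2}=1$. Then $(y_1,y_2)$ equals $(2^{j+1},2^{-j})$ on $L_j$ and $(2^i,2^{1-i})$ on $L_i$. So the lines meet exactly when $i=j+1$, and we have a chain.

Take a general linear form $x_4$. On $S_4\simeq\P^1\times\P^1$ we get smooth conics $D_i=S_i\cap S_4$, $i=1,2,3$, and distinct points $r_j=L_j\cap S_4$, each on exactly one $D_i$. At least $2k$ of the $r_j$ lie on $D_1$, and at least $2k-1$ lie on $D_2$. If $k=0$, let $R$ be a general line on $S_4$.

Suppose $k\geq1$, and fix a ruling of $S_4$. Mark $k-1$ of the points $r_j$ on $D_2$, and let $\phi_1,\dots,\phi_{k-1}$ be the lines of the ruling through them. These lines are distinct and each meets $D_1$ once. So we can also mark $k+1$ points $r_j$ on $D_1$ that lie on no $\phi_i$. The divisor
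\[R_0=D_1+\phi_1+\dots+\phi_{k-1}\]
has type $(1,k)$, so
\[\dim|R_0|=2k+1,\qquad R_0^2=2k,\qquad R_0\cdot D_1=k+1.\]
Choose a second member $R_1\in|R_0|$ through the $2k$ marked points. It does not contain $D_1$: otherwise the residual $k-1$ lines would be the $\phi_i$, giving $R_1=R_0$. Hence $R_1$ meets $D_1$ only in the $k+1$ marked points, and so contains no $\phi_i$ either.

Thus $R_0$ and $R_1$ meet exactly in the $2k$ marked points, and transversely. Let $R$ be a general member of the pencil they span. It is smooth and transverse to $D_1,D_2,D_3$. Away from the base points this is Bertini's theorem, and at a base point it holds because the tangent direction varies in the pencil. Moreover $R$ avoids the unmarked $r_j$ and the points where two of the $D_i$ meet. Being smooth of type $(1,k)$, it is rational of degree $k+1$.

Finally, if $d=5$, take $x_5$ general.
\end{proof}

\section{Lines and conics as tails}\label{tails-sec}

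We treat the two kinds of threefold together. Each is cut out by a form of degree $d$ on a smooth fourfold $A$, which contains $V$ as a divisor $\{v=0\}$.

\smallskip
Case (a): $A=\P^4$, $v=q$ and $d=5$.

Case (b): $A=\{q=v^2\}\subset\P^5$, where $v$ is a new coordinate, and $d=4$.
\smallskip

\noindent In both cases $\deg v=d-3$. Given $g$, take $B$ as in Proposition \ref{chain} with $k=\lceil g/2\rceil$. Put $f=x_1\cdots x_d$, so that $S=\bigcup S_i$ is the divisor of $f$ on $V$.

Let $p,p'$ be smooth points of $S$ such that the line $\overline{pp'}$ is not in $V$. By the \emph{tail} through $p,p'$ we mean that line in Case (a), and the conic cut on $A$ by a general plane through that line in Case (b). A tail is smooth, is cut out on $A$ by three linear forms, and meets $V$ transversely in $p,p'$ only.

Choose general points $p_1\in L_1$ and $p_2\in R$, and define $M$ as follows.
\begin{itemize}
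\item If $g=2k$, let $M$ be the tail through $p_1,p_2$. Here $\overline{p_1p_2}\not\subset V$, because $V$ does not contain the plane spanned by $L_1$ and $p_2$.
\item If $g=2k-1$, choose general points $p_1',p_2'\in S_3$, and let $M$ be the union of the tails through $p_1,p_1'$ and through $p_2,p_2'$. The four points are independent, so the two tails have disjoint linear spans.
\end{itemize}
In either case, forms of degree $j\geq1$ restrict onto $H^0(\O_M(j))$. Set
\[C=B\cup M.\]
This is a connected nodal curve with $m+2k+1$ nodes. It has $m+2$ or $m+3$ rational components respectively, so its arithmetic genus is $g$. Its degree is $m+k+1+\deg M$.

Any degree $e\geq4g+6$ is reached by an admissible $m$. Indeed, if $k=0$ then $\deg M\leq2$, so $m\geq3$. If $k\geq1$ then $e\geq8k+2$ and $\deg M\leq4$, so $m\geq7k-3\geq6k-2$.

The section $f/v$ of $\O_M(3)$ is regular. Hence the cubic forms $T$ such that
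\[F=f+vT\]
vanishes on $M$ make up a nonempty affine space $\cT$, whose translations are the cubics vanishing on $M$. For $T\in\cT$, the threefold $X=\{F=0\}\subset A$ contains $C$.

\begin{lem}\label{tails}
(i) The functions $T\mapsto T(p)$ on $\cT$, for $p\in A\setminus M$, are nonconstant and have distinct zero sets.

(ii) For general $T\in\cT$, the threefold $X$ is smooth along $C$, and $H^0(N_{M/X})=0$.
\end{lem}

\begin{proof}
(i) Let $p\neq p'$ be points of $A\setminus M$. Neither lies in the span of a tail. So some product of three linear forms vanishes on $M$ and at $p'$, but not at $p$. Adding multiples of it to $T$ changes $T(p)$ and fixes $T(p')$.

(ii) Since $F|_V=f$, the threefold $X$ is smooth at the smooth points of $S$. At the finitely many other points of $B$ we have $dF=T\,dv$, which is nonzero for general $T$ by (i).

The remaining conditions are open, so we may treat one tail $M_1$ at a time. Let it have degree $\delta\in\{1,2\}$ and linear equations $\ell_1,\ell_2,\ell_3$, and let it meet $V$ in $p,p'$. The map $\nu\mapsto\nu(F)$ takes the form
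\[N_{M_1/A}=3\O(\delta)\longrightarrow\O(3\delta+2).\]
It is a triple $\tau$ of binary forms of degree $2\delta+2$, nonzero at $p$ and at $p'$. We may add $\sum\ell_iQ_i$ to $T$, where the quadrics $Q_i$ are arbitrary on $M_1$ and vanish on the other tail, if there is one. This adds $(vQ_1,vQ_2,vQ_3)$ to $\tau$. Hence every triple with the same values as $\tau$ at $p$ and $p'$ occurs.

Among these is a triple $\gamma(\alpha^2,\alpha\beta,\beta^2)$, where $\gamma\in GL_3(\C)$ and $\alpha,\beta$ are coprime of degree $\delta+1\geq2$. Indeed, if $\tau(p),\tau(p')$ are independent, take $\alpha(p)=\beta(p')=0$. If they are proportional, let $\beta$ have zero set $\{p,p'\}$ and choose the two values of $\alpha$ accordingly. Such a triple is surjective. Its kernel is $2\O(-1)$, generated by the two relations of degree $\delta+1$ among $\alpha^2,\alpha\beta,\beta^2$.
\end{proof}

\section{Rigidity and smoothing}

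Order the components of $B$ as $L_1,\dots,L_m,R$. The construction was arranged to give the following count.

\smallskip
\noindent$(*)$\quad\emph{A component $\Gamma$ of $B$ of degree $c$ meets the union of $M$ and the earlier components in exactly $2c-1$ points.}
\smallskip

\noindent Indeed, there is one such point on each line and there are $2k+1$ on $R$.

Let $\Delta$ be the set of smooth points of $B$ that lie on two of the $S_i$, and put
\[E=\O_B(d-3)\otimes\O_B(p_1+p_2).\]
We view sections of $E$ as sections of $\O_B(d-3)$ with at most simple poles at $p_1,p_2$. Neither $\Delta$ nor $E$ depends on $T$.

\begin{lem}\label{count}
The restriction map $H^0(E)\to E|_\Delta$ is bijective. Moreover, some section of $E$ has poles at both $p_1$ and $p_2$.
\end{lem}

\begin{proof}
Let $\Gamma$ be a component of degree $c$. Say it contains $\epsilon$ of the points $p_1,p_2$ and meets the later components in $b$ points; then $b\leq2$. Removing the components one at a time, in order, filters any line bundle $\mathcal F$ on $B$, with one quotient $\O(\deg\mathcal F|_\Gamma-b)$ for each $\Gamma$.

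The curve $\Gamma$ meets the $S_i$ not containing it in $(d-1)c$ distinct points. By $(*)$, exactly $2c-1-\epsilon+b$ of them are nodes of $B$, and the rest form $\Delta\cap\Gamma$. Hence
\[\deg E(-\Delta)|_\Gamma=(d-3)c+\epsilon-(d-1)c+(2c-1-\epsilon+b)=b-1.\]
So all quotients for $E(-\Delta)$ are $\O(-1)$. This bundle therefore has no cohomology, which is the first assertion. The quotients for $\O_B(d-3)$ have degree $(d-3)c-b\geq-1$. So $H^1(\O_B(d-3))=0$, which gives the second.
\end{proof}

\begin{prop}\label{threefold}
Let $G$ be a form of degree $d$ vanishing at no point of $\Delta$ and at no node of $B$. Then for general $T\in\cT$:

(i) $H^0(N_{C/X})=H^1(N_{C/X})=0$;

(ii) every $\nu\in H^0(N_{C/A})$ with $\nu(F)=G$ smooths all nodes of $C$.
\end{prop}

\begin{proof}
Let $\nu$ be any section of $N_{C/A}$. Along $B\setminus\{p_1,p_2\}$ both $v$ and $f$ lie in the ideal of $C$. There we put $w=\nu(v)$, and we have
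\begin{equation}\label{basic}
\nu(F)=\nu(f)+Tw.
\end{equation}
We examine three kinds of point.

\smallskip
(A) \emph{A point $p\in\Delta$.} Say $B$ lies locally on $S_i$ and crosses $S_j$. Up to a unit, $\nu(f)=x_j\nu(x_i)$, which vanishes at $p$. Thus
\[\nu(F)(p)=T(p)w(p).\]

(B) \emph{A node $p$ of $B$.} Say the branches lie on $S_i$ and $S_j$. By transversality there are coordinates $v,x_i,x_j,h$ at $p$, and the branches are parametrized by $x_j$ and $x_i$ respectively. Subtracting from $h$ a function of $x_i$ and a function of $x_j$, we get $\I_C=(v,x_ix_j,h)$. So $\nu$ smooths $p$ if and only if $\nu(f)(p)\neq0$, that is,
\[\nu(F)(p)\neq T(p)w(p).\]

(C) \emph{A point $p\in\{p_1,p_2\}$.} Here $M$ lies on $X$ and is transverse to $V$. So there are coordinates $F,v,u,h$ in which $B$ is the $u$-axis and $M$ is the $v$-axis. Then $\I_C=(F,uv,h)$, and $w=\nu(uv)/u$ on $B$. Thus $w$ has at most a simple pole at $p$, and it has a pole if and only if $\nu$ smooths $p$. In particular $w\in H^0(E)$.

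\smallskip
(i) Suppose $\nu(F)=0$. Since $T$ has no zero on $\Delta$, (A) shows that $w$ vanishes on $\Delta$. By Lemma \ref{count}, $w=0$, and then $\nu(f)=0$ by \eqref{basic}.

In (C), the function $\nu(uv)$ now vanishes at $p$, so $\nu(u)=\nu(uv)/v$ is regular on $M$. Therefore $\nu$ induces a regular section of $N_{M/X}$. By Lemma \ref{tails}, $\nu$ vanishes on $M$.

Now let $\Gamma\subset S_i$ be a component of $B$ of degree $c$, and assume inductively that $\nu$ vanishes on the earlier components. Since $\nu(v)=\nu(f)=0$, the restriction of $\nu$ to $\Gamma$ is a rational section of $N_{\Gamma/S_i}=\O(2c-2)$. Near any point of $\Gamma$ there is an $h\in\I_C$ that restricts to an equation of $\Gamma$ on $S_i$; at the nodes, use the $h$ of (B) or (C). Our section is locally given by $\nu(h)$, which is a regular function on $C$. So the section is regular, and it vanishes at the $2c-1$ points of $(*)$. Hence it is zero.

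This proves $H^0(N_{C/X})=0$. By adjunction, $N_{C/X}$ is a bundle of rank 2 with determinant $\omega_C$. Its Euler characteristic is thus 0, and $H^1$ vanishes too.

\smallskip
(ii) Trivialize $\O_A(1)$ at the finitely many points concerned. By Lemma \ref{count} there is a basis $(w_r)_{r\in\Delta}$ of $H^0(E)$ such that $w_r$ is 1 at $r$ and 0 on the rest of $\Delta$. This basis does not depend on $T$. If $\nu(F)=G$, then (A) gives
\[w=\sum_{r\in\Delta}\frac{G(r)}{T(r)}\,w_r.\]
By (B), a node $p$ of $B$ is smoothed provided that
\[\frac{G(p)}{T(p)}-\sum_{r\in\Delta}\frac{G(r)\,w_r(p)}{T(r)}\neq0.\]
By (C), a node $p\in\{p_1,p_2\}$ is smoothed provided that
\[\sum_{r\in\Delta}\frac{G(r)\,(uw_r)(p)}{T(r)}\neq0.\]
Each left side is a linear combination of reciprocals of values of $T$ at distinct points of $A\setminus M$, with coefficients independent of $T$. The coefficients are not all zero: in the first case $G(p)\neq0$, and in the second some $w_r$ has a pole at $p$ by Lemma \ref{count}. By Lemmas \ref{poles} and \ref{tails}(i), each left side is a nonzero rational function on $\cT$. A general $T$ satisfies all of these finitely many inequalities.
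\end{proof}

\section{Conclusions}

\begin{proof}[Proof of Theorem \ref{main}]\hfill

\underline{Threefold case.}
Take $C\subset X$ of genus $g$ and degree $e$ as in \S\ref{tails-sec}, with $G$ and $T$ as in Proposition \ref{threefold}. By part (i) of that proposition and Lemma \ref{deform}, $C$ extends to a family of curves $C_t\subset\{F=tG\}$. Its velocity $\nu$ satisfies $\nu(F)=G$. By part (ii), $C_t$ is smooth for small $t\neq0$. It is connected, and it is rigid by semicontinuity. If $g=0$, its normal bundle has degree $-2$ and no sections, so it is $2\O(-1)$. This proves the theorem for $n=4$.

\medskip
For $g=0,1$ we proceed by induction on $n$. Let $C\subset X=\{F=0\}\subset A$ be as in the theorem, where $A$ is $\P^n$ or a smooth quadric in $\P^{n+1}$, and put $d=\deg F$. Add a coordinate $z$, and let $A'$ be the cone over $A$. For forms $\ell,G$ of degrees $1,d$ in the old coordinates, put
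\[F'=\ell F+zG,\qquad X'=\{F'=0\}\subset A'.\]
Then $X'$ has the type required for $n+1$, and it contains $C\subset\{z=0\}$. We have $N_{C/A'}=N_{C/A}\oplus\O_C(1)$, and evaluation on $F'$ is the map
\begin{equation}\label{cone}
(\nu,w)\longmapsto\ell\,\nu(F)+Gw.
\end{equation}
Suppose $\ell$ and $G$ have no common zero on $C$. Then $(\ell,G):\O_C(d)\oplus\O_C(1)\to\O_C(d+1)$ is surjective with kernel $\O_C$. So $X'$ is smooth along $C$, and there is an exact sequence
\begin{equation}\label{ext}
0\to N_{C/X}\to N_{C/X'}\to\O_C\to0.
\end{equation}

\underline{Rational case.}
The sequence \eqref{ext} splits because $H^1(N_{C/X})=0$. Hence $N_{C/X'}=(n-3)\O\oplus2\O(-1)$, which completes (i).

\medskip
\underline{Elliptic case.}
Here $C$ moves on $X'$ in a one-parameter family, and we must perturb $X'$ to remove the parameter.

Take $G$ general. Its zeros $a_1,\dots,a_{de}$ on $C$ are simple. No three are collinear, since collinear triples on $C$ depend on at most two parameters and each imposes three conditions on $G$. By Lemma \ref{deform}, $C$ extends to a family of rigid curves $C_s\subset\{F+sG=0\}$, for $s$ in a small disc. Let $a_i(s)$ be the zeros of $G$ on $C_s$.

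Some $a_i(s)$ has nonzero velocity at $s=0$. Otherwise the velocity $\nu\in H^0(N_{C/A})$ of the family would be divisible by $G$. As $\nu(F)=-G$, the quotient $-\nu/G$ would split \eqref{normal}. Then $N_{C/X}$ would be a quotient of the globally generated bundle $T_A|_C$, contradicting rigidity. Say $a_1(s)$ has nonzero velocity.

Let $\ell$ be a general linear form vanishing at $a_1$. Then $\ell(a_1(s))$ has a simple zero at $s=0$, and $\ell(a_i)\neq0$ for $i\geq2$. So $\ell$ and $G$ have no common zero on $C_s$ for small $s\neq0$. Choose nonzero holomorphic 1-forms $\omega_s$ on $C_s$, varying holomorphically with $s$. For $s\neq0$ and $\Phi\in H^0(\O_{C_s}(d+1))$, define
\[\lambda_s(\Phi)=\sum_i\operatorname{Res}_{a_i(s)}\frac{\Phi\,\omega_s}{\ell G}
=\sum_i c_i(s)\frac{\Phi(a_i(s))}{\ell(a_i(s))}.\]
Here the $a_i(s)$ are lifted holomorphically to vectors. The $c_i$ are holomorphic and nonzero on the whole disc, and do not depend on $\ell$ or $\Phi$.

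Let $\Psi$ be a form of degree $d+1$ with $\Psi(a_1)\neq0$. Then $\lambda_s(\Psi)$ has a pole at $s=0$. Let $\Phi_0$ be a form of degree $d+1$ that is singular at $a_1$ and nonzero at the other $a_i$, chosen independently of $\ell$. Then
\[\lim_{s\to0}\lambda_s(\Phi_0)=\sum_{i\geq2}\frac{c_i(0)\Phi_0(a_i)}{\ell(a_i)}.\]
This limit is nonzero for general $\ell$ by Lemma \ref{poles}, because the lines $\overline{a_1a_i}$ are distinct. Consequently
\begin{equation}\label{ratio}
\lambda_s(\Phi_0)/\lambda_s(\Psi)\ \text{ is a nonconstant holomorphic function of }s.
\end{equation}

Now write
\[F'=\ell(F+sG)+(z-s\ell)G.\]
Thus $X'$ contains the copy $C'_s$ of $C_s$ in the hyperplane $z=s\ell$. For small $s\neq0$, \eqref{cone} and \eqref{ext} apply to $C'_s$, with $F+sG$ in place of $F$. In particular $N_{C'_s/X'}$ has $h^0=h^1=1$. Also $H^1(N_{C_s/A})=0$ by \eqref{normal}, so $H^1(N_{C'_s/A'})=0$. It follows that
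\[H^0(N_{C'_s/A'})\to H^0(\O_{C'_s}(d+1)),\qquad\mu\mapsto\mu(F'),\]
is a map of corank 1 between spaces of equal dimension. The functional $\lambda_s$ kills the multiples of $G$, and by the residue theorem it kills the multiples of $\ell$. By \eqref{cone}, the image of this map is therefore $\ker\lambda_s$.

Let $W$ be the space of forms of degree $d+1$ in all the coordinates. Let $I\subset\operatorname{Hilb}(A')\times W$ be the scheme of pairs consisting of a curve and a form vanishing on it, with projection $\pi:I\to W$. The Hilbert scheme is smooth at $[C'_s]$. Near $(C'_s,F')$, the scheme $I$ is the zero locus of a section of the vector bundle whose fibre there is $H^0(\O_{C'_s}(d+1))$. The derivative of this section is
\[(\mu,\Phi)\longmapsto\mu(F')+\Phi|_{C'_s},\]
which is surjective because $\lambda_s(\Psi)\neq0$. So at $(C'_s,F')$ the scheme $I$ is smooth of dimension $\dim W$, and the image of $d\pi$ is the hyperplane
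\[K_s=\{\Phi\in W:\lambda_s(\Phi|_{C'_s})=0\}.\]

Fix a small $s_0\neq0$, and suppose $d\pi$ were invertible at no point near $(C'_{s_0},F')$. Then $\pi$ would have constant rank there, and would map a neighbourhood onto a smooth hypersurface in $W$. Its tangent space at $F'$ would equal $K_s$ for all $s$ near $s_0$, contradicting \eqref{ratio}.

Hence $d\pi$ is invertible at pairs $(C'',F'')$ arbitrarily close to $(C'_{s_0},F')$. For such a pair, $C''$ is a smooth elliptic curve of degree $e$ in the smooth locus of $X''=\{F''=0\}\subset A'$, and
\[H^0(N_{C''/X''})=\ker d\pi=0.\]
This completes the induction, and with it the proof of (ii).
\end{proof}

\end{document}
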